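# Only isolated points need produce nontrivial homeomorphisms of Čech–Stone remainders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove it consistent with ZFC that $\mathbb N^*$ has a nontrivial autohomeomorphism while every homeomorphism between remainders of locally compact Polish spaces without isolated points is trivial. In our model, $X^*$ has a nontrivial autohomeomorphism exactly when $X$ contains an infinite clopen discrete set. This strengthens a theorem of Dow on $(\mathbb N\times[0,1])^*$. We also show that the stronger conclusion fails in the model Dow used.

## 1. Introduction

Throughout, $X$ and $Y$ are noncompact, locally compact Polish spaces, and $X^*=\beta X\setminus X$. A set is *bounded* if it has compact closure. A homeomorphism $X^*\to Y^*$ is *trivial* if it is induced by a homeomorphism between closed co-bounded subsets of $X$ and $Y$. Let $\mathbb M=\mathbb N\times[0,1]$.

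### Previous results

Every autohomeomorphism of $\mathbb M^*$ permutes the components and so induces an autohomeomorphism of $\mathbb N^*$. Dow and Hart [4] asked whether all autohomeomorphisms of $\mathbb N^*$ arise in this way. Brian, Dow and Hart [1] proved that they do under CH.

The main theorem of Dow [2] says that, consistently, $\mathbb N^*$ has nontrivial autohomeomorphisms but all those induced from $\mathbb M^*$ are trivial. His model is Veličković's extension [9] of a model of PFA by a poset $\mathbb P_2$. The theorem concerns only the action on components.

Vignati [10] proved that OCA and $\mathrm{MA}_{\aleph_1}$ make all homeomorphisms $X^*\to Y^*$ trivial, including those of $\mathbb N^*$. I know of no earlier model in which $\mathbb N^*$ has a nontrivial autohomeomorphism and $\mathbb M^*$, or any other $X^*$, has none.

### New results

**Theorem A.** *If ZFC is consistent, then so is ZFC together with the following statements.*

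1. *$\mathbb N^*$ has a nontrivial autohomeomorphism.*
2. *If the set of isolated points of $X$ is bounded, then for every $Y$, every homeomorphism $X^*\to Y^*$ is trivial.*
3. *For all $X$ and $Y$, the remainders $X^*$ and $Y^*$ are homeomorphic if and only if $X$ and $Y$ have homeomorphic closed co-bounded subsets.*

*These statements also hold, along with $\mathrm{MA}+\mathfrak c=\aleph_2$, in a σ-closed extension of any model of PFA.*

In particular, every autohomeomorphism of $\mathbb M^*$ is itself trivial, which implies Dow's theorem. The same holds for $[0,\infty)^*$, $(\mathbb R^n)^*$ and $(\mathbb N\times2^{\mathbb N})^*$. No large cardinal is needed.

Given (1), the class of spaces in (2) is as large as possible. If the isolated points of $X$ are unbounded, then $X$ has an infinite clopen discrete subset $D$. Extend a nontrivial autohomeomorphism of $D^*$ by the identity. The result is nontrivial, since a map inducing it would preserve $D$ modulo a finite set.

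Theorem A requires a forcing other than Veličković's.

**Theorem B.** *Over any ground model, $\mathbb P_2$ adds an autohomeomorphism $\Psi$ of $\mathbb M^*$ that maps each component to itself, and such that $\Psi[(\mathbb N\times\{1/2\})^*]$ is disjoint from $\{(j,z_j):j\in\mathbb N\}^*$ for every sequence $(z_j)$ in $[0,1]$. In particular, $\Psi$ is nontrivial.*

Dow left open whether all "$\mathbb N^*$ cut-sets" are trivial in that model. Theorem B shows that they are not. It also contradicts an intermediate theorem of [2]. Section 8 explains this and shows that the main conclusion of [2] still holds in that model. Dow also asked for a weakening of OCA valid there. Section 3 provides one, in a form that applies to both models.

The auxiliary forcing that adds a total generic object goes back to Shelah and Steprāns [7]; see also [3, 5]. Our poset is a two-point analogue of the poset $\mathbb P_0$ of [3]. Section 4 uses the stabilizer method of Shelah and Veličković (see [6]). Apart from standard forcing and descriptive set theory, we quote only one theorem, due to Todorčević.

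### Notation

Fix a metric on $X$ whose closed balls are compact. Let $X_m$ be the closed ball of radius $m$ about a base point, and define $Y_m$ likewise. A sequence of sets *tends to infinity* if each bounded set meets only finitely many of its terms.

Let $C_X=C(X,[0,1])$, a Polish space in the compact-open topology. For a real function $h$ on a subset of $X$, put
$$\|h\|_*=\inf_m\ \sup\{|h(x)|:x\in\operatorname{dom}h\setminus X_m\}.$$
Write $h\approx h'$ if $\|h-h'\|_*=0$, computed on the common domain.

A *lifting* of a continuous map $\Psi:X^*\to Y^*$ is any map $\Phi:C_Y\to C_X$ with $(\Phi f)^*=f^*\circ\Psi$. We often use the following fact: for continuous $\gamma$, if $\gamma(f_1,\dots,f_k)\approx0$, then $\gamma(\Phi f_1,\dots,\Phi f_k)\approx0$.

Polish spaces, Borel sets and continuous maps are interpreted in forcing extensions through their codes.

## 2. The forcing

Partition $\mathbb N$ into sets $I_n$ with $|I_n|=n+2$. A condition is a sequence $p=(p_n)$ with
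$$p_n\subseteq I_n,\qquad |p_n|\ge2,\qquad \sup_n|p_n|=\infty.$$
In the poset $\mathbb S$, $q\le p$ means that $q_n\subseteq p_n$ for all $n$. In the poset $\mathbb P$, $q\le^*p$ means that this holds for all but finitely many $n$. Our model is the extension $V[G]$ by $\mathbb P$.

The usual diagonalization shows that $\mathbb P$ is σ-closed. So $V[G]$ has no new reals, and we may take $X$ and $Y$ to be in $V$.

If $q\le^*p$, then a finite modification of $q$ is $\le p$. Thus dense open subsets of $\mathbb P$ are dense in $\mathbb S$, and every $\mathbb S$-generic filter $H$ generates a $\mathbb P$-generic filter $G$. We study $V[G]$ inside $V[H]$.

Put $[p]=\prod_n[p_n]^2$, a compact space of sequences of pairs.

**Lemma 2.1.** *In $V[G]$, $\mathbb N^*$ has a nontrivial autohomeomorphism.*

*Proof.* For $g\in\prod_n[I_n]^2$, let $\tau_g$ exchange the two points of each $g_n$ and fix all other points.

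Let $A\subseteq\mathbb N$. For densely many $p$, each $p_n$ is a pair, or is contained in $A$, or is disjoint from $A$. For such $p$, the set $\tau_g[A]$ does not depend on $g\in[p]$. Let $\alpha(A)$ be its class modulo finite sets, computed from any such $p\in G$. Finitely many sets can be handled by one $p\in G$, so $\alpha$ defines an involutive automorphism of $\mathcal P(\mathbb N)/\mathrm{fin}$.

Trivial automorphisms belong to $V$, so it suffices to show that no $p$ decides all of $\alpha$. Choose an infinite set $N$ with $|p_n|\ge3$ on $N$ and $|p_n|$ unbounded off $N$. For $n\in N$ choose distinct $a_n,b_n,b'_n\in p_n$. Shrinking these $p_n$ to $\{a_n,b_n\}$, or to $\{a_n,b_n'\}$, forces two different values for $\alpha(\{a_n:n\in N\})$. ∎

Given nonempty finite sets $F_n$, let $\mathbb T$ be the corresponding Silver forcing. Its conditions are partial functions $a$ with coinfinite domain and $a(n)\in F_n$, ordered by extension.

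For $r=(p,a)\in\mathbb S\times\mathbb T$, let $[r]=[p,a]$ be the product whose $n$th factor is $[p_n]^2\times\{a(n)\}$ if $n\in\operatorname{dom}a$, and $[p_n]^2\times F_n$ otherwise. A *pattern* is the restriction of a point of such a product to a finite interval of coordinates. For a pattern $s$, the condition $r^s$ is obtained by fixing those coordinates according to $s$. We use the same notation for $\mathbb S$. Each of these two forcings adds a generic point, which lies in $[r]$ for every $r$ in the generic filter.

**Lemma 2.2.** *Let $\mathbb W$ be $\mathbb S$ or $\mathbb S\times\mathbb T$, let $r\in\mathbb W$, and let $Z$ be a nonempty Polish space.*

*(a) $\mathbb W$ is proper. For every name $\dot z$ for a point of $Z$, there are $r'\le r$ and a continuous $\Theta:[r']\to Z$ such that $r'$ forces $\dot z$ to be the value of $\Theta$ at the generic point. In particular, $\mathbb W$ is $\omega^\omega$-bounding.*

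*(b) Every nonmeager subset of $[r]$ with the Baire property contains $[r']$ for some $r'\le r$. Consequently, if $r$ forces the generic point into a Borel set, then that set is comeager in $[r]$.*

*(c) $\mathbb W$ forces that $Z\cap V$ is nonmeager in $Z$.*

*Proof.* (a) Let $\mathcal D_k$, $k\in\mathbb N$, be dense open sets. Put $r_0=r$ and $m_0=0$. Given $r_k$ and $m_k$, treat the finitely many patterns $s$ of $r_k$ on $[0,m_k)$ in turn. This gives $r_{k+1}\le r_k$, equal to $r_k$ below $m_k$, with every $r_{k+1}^s$ in $\mathcal D_k$. Choose $m_{k+1}$ so that, in $[m_k,m_{k+1})$, the condition $r_{k+1}$ has a set $p_n$ of size at least $k$ and, in the product case, a coordinate outside $\operatorname{dom}a$.

The limit $r'$ is a condition, and each $\mathcal D_k$ has a finite subset predense below $r'$. Carrying out each step in a countable elementary submodel proves properness. Letting $\mathcal D_k$ decide $\dot z(k)$ gives $\Theta$ when $Z=\omega^\omega$. The general case follows using the standard continuous surjection $\omega^\omega\to Z$.

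(b) After fixing an initial pattern, the set contains $\bigcap_kO_k$ with each $O_k$ dense open. For any $m$ and $k$, some pattern beginning at $m$ guarantees membership in $O_k$, whatever the first $m$ coordinates are. Fix such patterns successively, leaving enough coordinates between them unchanged to obtain a condition. The last assertion follows by applying this to the complement of the Borel set and using absoluteness.

(c) Take a name for a code of a dense $G_\delta$ set. By (a) and (b), we may assume that it is read continuously on $[r]$, and that every $\xi\in[r]$ gives a dense $G_\delta$ set $O_\xi$. By the Kuratowski–Ulam theorem, some $z\in Z$ lies in $O_\xi$ for comeager many $\xi$. By (b), an extension of $r$ forces $z$ into the named set. ∎

**Lemma 2.3** ($\mathrm{MA}_{\aleph_1}$). *If $\{p^\alpha:\alpha<\omega_1\}$ is centered in $\mathbb S$, then it has a lower bound in $\mathbb P$.*

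*Proof.* Since $I_n$ is finite, there is a pair $g_n\subseteq\bigcap_\alpha p_n^\alpha$. The countable sets
$$\{w: |w|\ge k\text{ and }w\subseteq p^\alpha_n\text{ for some }n\}\qquad(\alpha<\omega_1,\ k\in\mathbb N)$$
have infinite finite intersections. Take an infinite pseudo-intersection $\{w_j\}$. We may assume that $|w_j|\ge2$ and $w_j\subseteq I_{n_j}$, with the $n_j$ distinct. Put $q_{n_j}=w_j$, and $q_n=g_n$ for all other $n$. ∎

Under PFA, any $\aleph_1$ dense open subsets of $\mathbb P$ are met by a filter on the proper poset $\mathbb S$. By Lemma 2.3, $\mathbb P$ then adds no $\omega_1$-sequences. It therefore preserves $\mathrm{MA}+\mathfrak c=\aleph_2$.

## 3. A weak open colouring axiom

A *graph scheme* consists of Polish spaces $\Lambda$ and $Z$, a closed set $B\subseteq\Lambda\times Z$, and an open set $E\subseteq\Lambda\times Z^2$ whose sections $E_c$ are symmetric and irreflexive. For $\mathcal A\subseteq Z$ and $c\in\Lambda$, let $\Gamma(\mathcal A,c)$ be the graph on $\mathcal A\cap B_c$ with edge relation $E_c$.

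Consider the following statement about the ground model.

> **(★)** Let $\mathbb W$ be the product of $\mathbb S$ with a Silver forcing $\mathbb T$ or with a countable poset. Fix a graph scheme and a $\mathbb P$-name $\dot{\mathcal A}$ for a subset of $Z$. Suppose $p$ forces in $\mathbb P$ that no graph $\Gamma(\dot{\mathcal A},c)$ has an uncountable clique. Then $(p,1)$ forces in $\mathbb W$ that $\Gamma(\dot{\mathcal A}^G,c)$ is countably chromatic for every $c\in\Lambda$, including new $c$.

We use Todorčević's theorem [8, Theorem 4.4 and §8]: *if an open graph on a separable metric space is not countably chromatic, then a proper poset adds an uncountable clique to it. Under CH, the poset can be taken ccc and of size $\aleph_1$.*

**Proposition 3.1.** *PFA implies (★). If ZFC is consistent, then so is ZFC + (★).*

*Proof.* For $N\subseteq\mathbb S\times Z$, put $N[H]=\{z:(q,z)\in N\text{ for some }q\in H\}$.

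A *task* consists of a poset $\mathbb W$ as in (★), a graph scheme, a set $N$, a hereditarily countable name $\dot c$, and a condition $r\in\mathbb W$ forcing that $\Gamma(N[H],\dot c)$ is not countably chromatic. A *solution* consists of $c\in\Lambda$ and pairs $(p^\alpha,z_\alpha)\in N$, $\alpha<\omega_1$, such that:

- the $z_\alpha$ are distinct and form a clique in $\Gamma(Z,c)$;
- the $p^\alpha$, together with the first coordinate of $r$, are centered in $\mathbb S$.

If $\mathrm{MA}_{\aleph_1}$ holds and every task has a solution, then (★) holds. Indeed, put $N=\{(q,z):q\Vdash_{\mathbb P}z\in\dot{\mathcal A}\}$, so that $N[H]=\dot{\mathcal A}^G$. Since $\mathbb W$ is proper, a failure of (★) gives a task with $r\le(p,1)$. Lemma 2.3, applied to a solution, gives $q\le^*p$ forcing an uncountable clique in $\Gamma(\dot{\mathcal A},c)$. This is a contradiction.

For every task, forcing with $\mathbb W$ below $r$ and then with Todorčević's poset is proper and adds a solution, with all $p^\alpha\in H$.

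*Assume PFA.* Take a filter on this iteration that decides all $p^\alpha$ and $z_\alpha$. Require it also to decide basic neighbourhoods $O_j$ of $\dot c$ of diameter less than $2^{-j}$, and basic neighbourhoods $O_{\alpha\beta}$ of $\dot c$ with $\overline{O_{\alpha\beta}}\times\{(z_\alpha,z_\beta)\}\subseteq E$ for $\alpha\ne\beta$. Any two of these neighbourhoods meet. By completeness, their closures have a common point $c$. Every $O_j$ meets the closed set $\{c':(c',z_\alpha)\in B\}$, so $c$ belongs to that set. This gives a solution in $V$.

*For consistency relative to ZFC,* start with GCH and $\diamondsuit(S)$, where $S=\{\alpha<\omega_2:\operatorname{cf}\alpha=\omega_1\}$. Perform a countable support iteration of length $\omega_2$ of proper posets of size $\aleph_1$. CH holds in each intermediate model $V^\alpha$ and in its $\mathbb W$-extensions. So a solution of a task of $V^\alpha$ can be added by a proper poset of size $\aleph_1$. At $\alpha\in S$, do this if the diamond sequence guesses a name for a task. Use the other stages to force $\mathrm{MA}_{\aleph_1}$.

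Being a task is a first-order property of $(H(\aleph_1),\in,N)$, with the remaining data as parameters. To see this, note that closures of independent sets are independent and that $\mathbb W$ is proper. Hence the property can be stated as follows. For every $r'\le r$ and every hereditarily countable name that $r'$ forces to code a sequence of closed $E_{\dot c}$-independent sets, there are $(q,z)\in N$ and $r''\le r',(q,1)$ such that $r''$ forces $z$ to lie in $B_{\dot c}$ and in none of these sets. Forcing for these Borel statements is definable over $H(\aleph_1)$.

Now take a task in the final model. For all $\alpha\in S$ in some club, $N\cap V^\alpha$ belongs to $V^\alpha$, and $(H(\aleph_1)^{V^\alpha},\in,N\cap V^\alpha)$ is an elementary substructure containing the other data. The restricted task is guessed at one such $\alpha$. The solution added there remains a solution in the final model. ∎

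**In Sections 4–6 we assume that $V$ satisfies (★).**

## 4. A local lifting lemma

**Lemma 4.1.** *In $V[G]$, let $\Phi$ lift a continuous map $X^*\to Y^*$. Let $Q\subseteq X$ be countable and dense, and let $\varepsilon>0$. Let $L_n\subseteq Y$ be disjoint compact sets tending to infinity. Let $F_n\subseteq C_Y$ be finite sets of functions vanishing off $L_n$, with $0\in F_n$. For a partial function $a$ with $a(n)\in F_n$, write $\hat a=\sum_na(n)$.*

*Then there are an infinite $A\subseteq\mathbb N$, disjoint compact sets $R_n\subseteq X$ ($n\in A$) tending to infinity, and functions $\theta_n^f:Q\to\mathbb R$ ($f\in F_n$) vanishing off $R_n$, such that $\theta^0_n=0$ and*
$$\Big\|\Phi\hat b-\sum_{n\in A}\theta_n^{b(n)}\Big\|_*\le\varepsilon\qquad\text{for all }b\in\prod_{n\in A}F_n.$$

*Proof.* All the data except the map and its lifting lie in $V$. Let $p$ force the hypotheses. We find an extension of $p$ forcing the conclusion. Put $\delta=\varepsilon/20$, and let $\mathbb T$ be the Silver forcing for $(F_n)$.

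**Step 1: an image for the Silver generic.** Choose $e_n\in C_Y$ equal to 1 on $L_n$, with disjoint compact supports tending to infinity. Put $e_A=\sum_{n\in A}e_n$, $u_a=\Phi e_{\operatorname{dom}a}$ and $v_a=\Phi\hat a$. If $a\subseteq^*c$, then
$$u_a(v_c-v_a)\approx0,\qquad \max(0,u_a-u_c)\approx0.\tag{1}$$

For $c\in\prod_nF_n$, consider the graph on the triples $(a,u_a,v_a)$ with $a\in\mathbb T$ and $a\subseteq c$. Join the triples of $a$ and $a'$ if there is $x$ with
$$u_a(x)>\tfrac12,\qquad u_{a'}(x)>\tfrac12,\qquad |v_a(x)-v_{a'}(x)|>\delta.$$
These graphs come from a graph scheme.

In $V[G]$ they have no uncountable cliques. By (1), for each $a\subseteq c$ there is $m$ with $|v_a-v_c|\le\delta/2$ on $\{u_a>1/2\}\setminus X_m$. Among uncountably many $a$, two have the same $m$ and satisfy $|v_a-v_{a'}|\le\delta$ on $X_m$. These two are not joined.

Let $H\times H'$ be generic for $\mathbb S\times\mathbb T$, with $p\in H$. Applying (★) with $c=\bigcup H'$ splits $H'$ into countably many independent sets.

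Moreover, $H'$ is countably directed under $\subseteq^*$. By properness, each countable subset of $H'$ is contained in a countable set $\{a_j\}\in V$. For densely many $b\in\mathbb T$, every $a_j$ is incompatible with $b$ or almost contained in $b$. To find such a $b$, treat $a_j$ at step $j$ while keeping the first $j$ points outside the domain.

So one of the independent sets, say $H'_0$, is $\subseteq^*$-cofinal in $H'$. For $x\in Q$, put $\zeta(x)=v_a(x)$ for some $a\in H_0'$ with $u_a(x)>1/2$. Put $\zeta(x)=0$ if there is no such $a$. By cofinality, independence and (1),
$$\big\|(\zeta-v_b)\restriction\{u_b\ge3/4\}\big\|_*\le\delta\qquad\text{for all }b\in H'.$$

**Step 2: continuous reading.** Return to $V$. Choose $(p^1,a^1)\le(p,\emptyset)$ and a continuous map $\Theta:\Omega\to[0,1]^Q$ reading $\zeta$, where $\Omega=[p^1,a^1]$. Choose an infinite set $A_0$ disjoint from $\operatorname{dom}a^1$, with $A_0\cup\operatorname{dom}a^1$ coinfinite. We may assume that $p^1$ decides $\Phi e_{A_0}=u$ in $\mathbb P$.

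Redefine $\Theta(\xi)(x)$ to be 0 whenever $u(x)<3/4$. If $b$ has domain $A_0$, then $\hat b(1-e_{A_0})=0$, so $v_b(1-u)\approx0$. Step 1 and Lemma 2.2(b) now give the following.

> **(2)** Suppose $\operatorname{dom}b=A_0$, $(q,a)\le(p^1,a^1\cup b)$, $v\in C_X$, and $q\Vdash_{\mathbb P}\Phi\hat b\approx v$. Then $\|\Theta(\xi)-v\|_*\le\delta$ for comeager many $\xi\in[q,a]$.

Call $\xi\in\Omega$ *good* if there is $v\in C_X$ such that $\|\Theta(\xi')-v\|_*\le\delta$ for every finite modification $\xi'\in\Omega$ of $\xi$. The good points form an analytic set. We claim that it is comeager.

By Kuratowski–Ulam, it suffices to check this in each section $[p^1,a^1\cup b]$ with $\operatorname{dom}b=A_0$. If it fails there, Lemma 2.2(b) gives $(q,a)\le(p^1,a^1\cup b)$ such that $[q,a]$ has no good point. We may assume that $q$ decides $\Phi\hat b=v$. For every initial pattern $s$ of $\Omega$, statement (2) applies to $(q,a)^s$ with the same $v$, because $q$ and $b$ are changed only finitely. Overwriting by $s$ is a continuous open map $[q,a]\to[(q,a)^s]$. There are countably many $s$, so comeager many points of $[q,a]$ are good. This contradiction proves the claim.

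**Step 3: stabilizers.** By the Baire category theorem, there are $m_*$ and an initial pattern $s_*$ with the following property. For comeager many $\xi\supseteq s_*$, some $v\in C_X$ satisfies $|\Theta(\xi)-v|\le2\delta$ on $Q\setminus X_{m_*}$. We need two facts.

(i) For every $m$, each initial pattern $s\supseteq s_*$ has an extension $s'$ such that $|\Theta(\xi)-\Theta(\xi')|\le6\delta$ on $Q\cap X_m\setminus X_{m_*}$ for all $\xi,\xi'\supseteq s'$.

Indeed, let $w$ range over a countable dense subset of $C(X_m)$. The closed sets $\{\xi:|\Theta(\xi)-w|\le3\delta\text{ on }Q\cap X_m\setminus X_{m_*}\}$ cover comeager many extensions of $s$. One of them therefore has an interior point extending $s$.

(ii) For every $\ell$, there are $m$ and a pattern $t$ beginning at $\ell$ such that $|\Theta(\xi)-\Theta(\xi')|\le3\delta$ on $Q\setminus X_m$ whenever $\xi,\xi'$ contain $t$ and agree from $\ell$ on.

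Indeed, for each $m$, the tails on $[\ell,\infty)$ for which this bound holds for all pairs of initial patterns form a closed set. These sets cover the tails of all good points, so one has nonempty interior.

Now choose consecutive intervals $\operatorname{dom}s_*<K_0<J_0<K_1<J_1<\cdots$, patterns $t_k$ on $K_k$, and radii $m_*<m_0<m_1<\cdots$ as follows. First use (ii) to choose $m_k$ and the beginning of $t_k$. Then lengthen $t_k$ by applying (i), with $m=m_k$, once for each pattern on the earlier coordinates that extends $s_*$. Finally, make $J_k$ long enough to contain a point $n_k\in A_0$, a point outside $A_0\cup\operatorname{dom}a^1$, and an $n$ with $|p^1_n|\ge k$.

Put $U_k=X_{m_{k+1}}\setminus X_{m_k}$. We obtain the following.

> **(3)** If $\xi,\xi'$ contain $s_*$ and all the $t_j$, and agree on $J_k$, then $|\Theta(\xi)-\Theta(\xi')|\le9\delta$ on $Q\cap U_k$.

To see this, let $\xi''$ follow $\xi$ through $K_{k+1}$ and follow $\xi'$ afterwards. Apply (i) to $\xi,\xi''$ at $t_{k+1}$, and apply (ii) to $\xi'',\xi'$ at $t_k$.

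**Step 4: conclusion.** Define $(p^2,a^2)\le(p^1,a^1)$ by the following changes.

- Fix $s_*$ and all the $t_k$.
- For even $k$, fix everything in $J_k$ except the $F$-part of coordinate $n_k$.
- For odd $k$, fix only the $F$-parts of the coordinates in $A_0\cap J_k$.

The odd intervals ensure that this is a condition. Let $A=\{n_k:k\text{ even}\}$ and $b_0=a^2\restriction(A_0\setminus A)$.

Fix $\eta\in[p^2,a^2]$. For $n=n_k\in A$ and $f\in F_n$, let $\eta^{n,f}$ be $\eta$ with its $F$-part at $n$ replaced by $f$. Put
$$R_n=\overline{U_k},\qquad \theta_n^f=\big(\Theta(\eta^{n,f})-\Theta(\eta^{n,0})\big)\,1_{U_k}.$$

Let $b\in\prod_{n\in A}F_n$, and let $q\le p^2$ decide $v=\Phi(\hat b_0+\hat b)$ and $v_0=\Phi\hat b_0$. For $\xi\in[q,a^2\cup b]$, let $\xi^0$ result from setting the $F$-parts on $A$ to 0. Two applications of (2) give a $\xi$ with
$$\|\Theta(\xi)-v\|_*\le\delta,\qquad\|\Theta(\xi^0)-v_0\|_*\le\delta.$$
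By (3), $\Theta(\xi)-\Theta(\xi^0)$ is within $18\delta$ of $\sum_n\theta_n^{b(n)}$ on every $U_k$, whether $k$ is even or odd. Since $q$ forces $\Phi\hat b\approx v-v_0$, it forces the required inequality for $b$. Such $q$ are dense below $p^2$, so $p^2$ forces the conclusion. ∎

## 5. Local approximations

Work in $V[G]$. Fix a homeomorphism $\Psi:X^*\to Y^*$, a lifting $\Phi$ of $\Psi$, and a lifting $\Phi'$ of $\Psi^{-1}$. Fix a countable dense set $Q\subseteq X$. Let $\mathcal K$ be the family of closed balls in $Y$ with positive rational radii and centres in a fixed countable dense set.

An *approximation* is a map $\sigma:D\to\mathcal K$, where $D\subseteq Q$ has finite intersection with every bounded set, such that the balls $\sigma(x)$ tend to infinity and, for every $f\in C_Y$,
$$\operatorname{dist}\big(\Phi f(x),f[\sigma(x)]\big)\to0\qquad\text{as }x\to\infty\text{ in }D.$$

**Lemma 5.1.** *Let $D_n\subseteq Q$ be nonempty finite sets tending to infinity, and let $\varepsilon_n>0$. There is an approximation $\sigma$ such that, for infinitely many $n$, we have $D_n\subseteq\operatorname{dom}\sigma$ and $\operatorname{diam}\sigma(x)<\varepsilon_n$ for all $x\in D_n$.*

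*Proof.* Pass to a subsequence so that the $D_n$ are disjoint. Choose $d_n\in C_X$ equal to 1 on $D_n$, with disjoint compact supports tending to infinity.

Apply Lemma 4.1 to $\Phi'$ and the sets $\{0,d_n\}$, with $\varepsilon=1/2$. It gives an infinite set $A$ and disjoint compact sets $L_n\subseteq Y$, $n\in A$, tending to infinity. For $B\subseteq A$, write $D_B$ and $L_B$ for the corresponding unions. Off $L_B$, the function $\Phi'(\sum_{n\in B}d_n)$ has upper limit at most $1/2$ at infinity. Its extension equals 1 on $\Psi[D_B^*]$. Hence
$$\Psi[D_B^*]\subseteq L_B^*\qquad(B\subseteq A).\tag{4}$$
In particular, we may assume that every $L_n$ is nonempty.

For $n\in A$, choose balls $K_{n,i}\in\mathcal K$, $1\le i\le l_n$, of diameter less than $\varepsilon_n$, and functions $f_{n,i}\in C_Y$ vanishing off $K_{n,i}$, such that the sets $\{f_{n,i}=1\}$ cover $L_n$. By taking the balls small, we can make the sets $\bigcup_iK_{n,i}$ disjoint and tending to infinity.

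Put $s\diamond t=\max(0,2\max(s,t)-1)$, and define
$$h_{n,1}=f_{n,1},\qquad h_{n,i+1}=h_{n,i}\diamond f_{n,i+1}.$$
Then $h_{n,l_n}=1$ on $L_n$. Let $F_n$ consist of 0 and all the $f_{n,i}$ and $h_{n,i}$.

Apply Lemma 4.1 to $\Phi$ and $(F_n)_{n\in A}$, with $\varepsilon=1/10$. Thin out the resulting set $A'\subseteq A$ so that $D_n\cap R_m=\emptyset$ for distinct $n,m\in A'$. Then, for infinite $B\subseteq A'$, points $x_n\in D_n$ and $b\in\prod_{n\in B}F_n$,
$$\limsup_{n\in B}\big|\Phi\hat b(x_n)-\theta_n^{b(n)}(x_n)\big|\le\tfrac1{10}.\tag{5}$$

Call $f\in F_n$ *small at* $x\in D_n$ if $\theta_n^f(x)\le1/4$. For all but finitely many $n\in A'$, the following hold for all $x\in D_n$.

- The function $h_{n,l_n}$ is not small at $x$. Infinitely many failures would contradict (4) and (5).
- If $h_{n,i}$ and $f_{n,i+1}$ are small at $x$, then so is $h_{n,i+1}$. Otherwise, collect infinitely many failures $x_n,i_n$, and put $b(n)=h_{n,i_n}$ and $b'(n)=f_{n,i_n+1}$. By (5), both $\Phi\hat b(x_n)$ and $\Phi\hat b'(x_n)$ are eventually below $1/2$. So $\Phi(\hat b\diamond\hat b')(x_n)\to0$. Since $\hat b\diamond\hat b'=\sum_n h_{n,i_n+1}$, this contradicts (5).

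For these $n$ and each $x\in D_n$, some $f_{n,i}$ is therefore not small at $x$. Choose one, call it $f_x$, and put $\sigma(x)=K_{n,i}$.

Suppose $\sigma$ is not an approximation. Then there are $f\in C_Y$, $\eta>0$ and points $x_n\in D_n$, for $n$ in an infinite set $B$, with $\operatorname{dist}(\Phi f(x_n),f[\sigma(x_n)])\ge2\eta$. We may assume that $\Phi f(x_n)\to\lambda$. Put $b(n)=f_{x_n}$. Then
$$\hat b\cdot\max(0,\eta-|f-\lambda|)\approx0.$$
Applying $\Phi$ gives $\Phi\hat b(x_n)\to0$. This contradicts (5), because $f_{x_n}$ is not small at $x_n$. ∎

## 6. Gluing in the larger extension

**Proposition 6.1.** *In $V[H]$ there is a homeomorphism $\psi$ between closed co-bounded subsets of $X$ and $Y$ such that $\Phi f\approx f\circ\psi$ for every $f\in C_Y\cap V$.*

*Proof.* Let $\mathcal A\in V[G]$ be the set of approximations. Regard it as a subset of the Polish space $(\mathcal K\cup\{\text{undefined}\})^Q$, with discrete factors. Call $\mathcal C\subseteq\mathcal A$ *linked* if $\sigma(x)\cap\sigma'(x)\ne\emptyset$ whenever $\sigma,\sigma'\in\mathcal C$ are both defined at $x$.

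**Step 1: in $V[H]$, $\mathcal A$ is a countable union of linked sets.** For $f\in C_Y$, join $\sigma$ and $\sigma'$ if
$$\operatorname{dist}\big(f[\sigma(x)],f[\sigma'(x)]\big)>\tfrac12$$
for some $x$ in both domains. This is an open condition on $(f,\sigma,\sigma')$.

In $V[G]$ these graphs have no uncountable cliques. For each $\sigma$, the set of $x$ with $\operatorname{dist}(\Phi f(x),f[\sigma(x)])>1/4$ is finite. Among uncountably many approximations, two have the same such set and agree on it. These two are not joined.

Force over $V[H]$ with a countable base of nonempty open subsets of $C_Y$, adding a Cohen function $f$. By (★), there are names $\dot{\mathcal A}_k$ for sets that cover $\mathcal A$ and are independent in the graph for $f$. So in $V[H]$, the countably many sets
$$\mathcal A_{k,O}=\{\sigma:O\Vdash\sigma\in\dot{\mathcal A}_k\}$$
cover $\mathcal A$.

Fix $k$ and $O$. There are $f_0$ and $m$ such that $O$ contains every function agreeing with $f_0$ on $Y_m$. Suppose $\sigma,\sigma'\in\mathcal A_{k,O}$, and the balls $\sigma(x),\sigma'(x)$ are disjoint and both miss $Y_m$. By Tietze's theorem, some function in $O$ is 0 on the first ball and 1 on the second. A small neighbourhood of it forces $\sigma$ and $\sigma'$ to be joined, which is impossible.

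Now subdivide $\mathcal A_{k,O}$ according to the finite function $\sigma\restriction\{x:\sigma(x)\cap Y_m\ne\emptyset\}$. Each of the countably many pieces is linked.

**Step 2: a map on $Q$.** Work in $V[H]$, and enumerate the linked sets as $\mathcal C_k$. Call $\mathcal C_k$ *rich* if, for every sequence $x_n\to\infty$ in $Q$ and all $\varepsilon_n>0$, some $\sigma\in\mathcal C_k$ satisfies
$$x_n\in\operatorname{dom}\sigma\quad\text{and}\quad\operatorname{diam}\sigma(x_n)<\varepsilon_n$$
for infinitely many $n$.

Some $\mathcal C_k$ is rich. Otherwise, choose a counterexample $(x_{k,n},\varepsilon_{k,n})_n$ for each $k$. Passing to subsequences, assume that $x_{k,n}\notin X_n$. Since $\mathbb S$ is $\omega^\omega$-bounding, $V$ contains a sequence of finite sets $D_n\subseteq Q\setminus X_n$ and numbers $\varepsilon_n>0$ with $x_{k,n}\in D_n$ and $\varepsilon_n\le\varepsilon_{k,n}$ for all $k\le n$. The approximation given by Lemma 5.1 then lies in no $\mathcal C_k$, a contradiction.

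Fix a rich linked set $\mathcal C$. By richness, for every $x\in Q$ outside some bounded set, the balls $\sigma(x)$ with $\sigma\in\mathcal C$ have arbitrarily small diameters. They meet pairwise, so they have exactly one common point. Call it $\psi(x)$.

Richness also shows that $\psi(x)\to\infty$ as $x\to\infty$, since the balls of each approximation tend to infinity.

Finally, $\Phi f\approx f\circ\psi$ for $f\in C_Y\cap V$. Otherwise, take $x_n\to\infty$ with $|\Phi f(x_n)-f(\psi(x_n))|\ge2\eta>0$. Choose $\varepsilon_n$ so that $f$ stays within $\eta$ of $f(\psi(x_n))$ on the $\varepsilon_n$-ball about $\psi(x_n)$. The $\sigma$ supplied by richness violates the definition of an approximation.

**Step 3: continuity.** Suppose there are points $x_i\to\infty$ in $X$ and sequences $q_{i,j}\to x_i$ in $\operatorname{dom}\psi$ such that $(\psi(q_{i,j}))_j$ does not converge. Each such image sequence has either a subsequence tending to infinity or two distinct cluster points $y_i,y_i'$. We may assume that the same alternative holds for all $i$. In the second case, $y_i,y_i'\to\infty$.

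In either case, for comeager many $f\in C_Y$, the oscillation of $f\circ\psi$ at $x_i$ exceeds $1/2$ for infinitely many $i$. By Lemma 2.2(c), some such $f$ is in $V$. This is impossible, because $f\circ\psi\approx\Phi f$ and $\Phi f$ is continuous.

So, off a bounded set, $\psi$ extends continuously to all points of $X$. The extension still tends to infinity and satisfies $\Phi f\approx f\circ\psi$.

**Step 4: an inverse.** The same construction for $\Psi^{-1}$ gives a continuous map $\chi$. For $f\in C_X\cap V$,
$$f\circ\chi\circ\psi\approx(\Phi'f)\circ\psi\approx\Phi\Phi'f\approx f.$$
If $\chi\psi(x_i)\ne x_i$ along a sequence $x_i\to\infty$, then comeager many $f$ satisfy $|f(\chi\psi(x_i))-f(x_i)|>1/2$ infinitely often. This contradicts Lemma 2.2(c). So $\chi\psi$ is the identity off a bounded set, and likewise so is $\psi\chi$.

The restriction of $\psi$ to the complement of a large open ball is therefore a proper continuous injection with co-bounded image. ∎

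## 7. Descent to the ground model

This section uses the hypothesis on isolated points and the special form of our conditions.

**Proposition 7.1.** *Suppose the isolated points of $X$ form a bounded set. In $V[H]$, let $\psi$ be a homeomorphism between closed co-bounded subsets of $X$ and $Y$. Suppose that for every $f\in C_Y\cap V$ there is $v\in C_X\cap V$ with $f\circ\psi\approx v$. Then $\psi$ agrees, off a bounded set, with a continuous map coded in $V$.*

*Proof.* Let $p\in\mathbb S$ force the hypotheses. Restricting $\psi$ and strengthening $p$, assume that the domain is the complement $X'$ of a fixed open ball containing all isolated points of $X$. All radii $m$ below are large enough that $X\setminus X_m\subseteq X'$.

By Lemma 2.2(a), we may assume that $\psi$ is read by a continuous map $g\mapsto\psi_g$ from $[p]$ to the Polish space $C(X',Y)$. By $\omega^\omega$-bounding, we may assume that $p$ forces $\psi$ to tend to infinity at a rate given in $V$. The injective maps with that rate form a Borel set. So, by Lemma 2.2(b), we may assume that every $\psi_g$ is injective, and that $\psi_g(x)\to\infty$ uniformly in $g$.

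Write $g\sim_mg'$ if $\psi_g=\psi_{g'}$ off $X_m$. This is a closed equivalence relation on $[p]$. It suffices to find $q\le p$ and $m$ such that $[q]$ lies in one $\sim_m$-class. Suppose there are no such $q$ and $m$.

We write concatenation of patterns as juxtaposition. Let $s$ be a pattern on $[0,n)$, let $P\subseteq p_n$, and let $t$ be a pattern beginning at $n+1$. Call $(s,P,t)$ *$m$-inert* if
$$s\,e\,t\,z\ \sim_m\ s\,e'\,t\,z\qquad\text{for all }e,e'\in[P]^2\text{ and all tails }z.$$

**Claim.** *For every $m$ and every initial pattern $s$, there are $s'\supseteq s$ and $N$ such that no $m$-inert triple $(s'',P,t)$ has $s''\supseteq s'$ and $|P|\ge N$.*

Otherwise, we can choose $m$-inert triples $(s_k,P_k,t_k)$ and pairs $e_k\subseteq P_k$, with $|P_k|\ge k+2$ and $s_{k+1}\supseteq s_ke_kt_k$. Let $g^*=\bigcup_ks_k$. Let $q$ equal $P_k$ at coordinate $|s_k|$ and equal $g^*$ elsewhere. Given $g\in[q]$, replace its entries at $|s_0|,|s_1|,\dots$ successively by $e_0,e_1,\dots$. Each step preserves the $\sim_m$-class, and the resulting points converge to $g^*$. So $[q]$ lies in one class, contrary to our assumption. This proves the claim.

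We now construct $q\le p$ and a family of disjoint closed balls in $Y$. At stage $k$, the condition $q$ has been defined below some $\ell_k$, and finitely many balls have been chosen. Let $\Sigma$ be the finite set of patterns on $[0,\ell_k)$ allowed by $q$. Choose $m\ge k$ such that $\psi_g(x)$ lies outside $Y_k$ and all earlier balls whenever $g\in[p]$ and $x\notin X_m$.

Apply the claim to the members of $\Sigma$ in turn. This gives $N\ge k+3$ and a pattern $w$ on an interval $[\ell_k,n)$ such that no $m$-inert triple with $|P|\ge N$ has its first term extending any $sw$, $s\in\Sigma$. By Ramsey's theorem, we can lengthen $w$ until every colouring of $[p_n]^3$ with $2^{|\Sigma|}$ colours has a homogeneous set of size $N$.

Next choose a pattern $t$ beginning at $n+1$ such that, for all $s\in\Sigma$ and $e,e'\in[p_n]^2$, the relation
$$s\,w\,e\,t\,z\ \sim_m\ s\,w\,e'\,t\,z\tag{6}$$
holds either for all tails $z$ or for none. This can be arranged in finitely many steps, since its failure is an open condition on $z$.

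Colour $\Delta\in[p_n]^3$ by the set of $s\in\Sigma$ for which (6) holds for all $e,e'\in[\Delta]^2$. Let $P$ be homogeneous of size $N$. Any two pairs in $P$ are connected by a chain of pairs in which consecutive terms lie in a common triple. So if the colour of $P$ contained some $s$, then $(sw,P,t)$ would be $m$-inert. The colour is therefore empty.

For each $s\in\Sigma$ and $\Delta\in[P]^3$, choose $e=e_{s,\Delta}$ and $e'=e'_{s,\Delta}$ in $[\Delta]^2$ for which (6) fails. Fix a tail $z$. The set
$$\{x\notin X_m:\psi_{swetz}(x)\ne\psi_{swe'tz}(x)\}$$
is nonempty and open. It contains no isolated point, so it is infinite. Since the maps are injective, we can choose points $x_{s,\Delta}$ in these sets, one at a time, so that all the points
$$\psi_{swetz}(x_{s,\Delta}),\qquad\psi_{swe'tz}(x_{s,\Delta})\qquad(s\in\Sigma,\ \Delta\in[P]^3)$$
are distinct.

Choose disjoint closed balls $B_{s,\Delta}$ and $B'_{s,\Delta}$ centred at these points, missing $Y_k$ and all earlier balls. By continuity, we can lengthen $t$ along $z$ so that the displayed values stay in their respective balls for every choice of tail. Extend $q$ by $w$, then $P$, then $t$, and put $n_k=n$. This ends stage $k$.

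The resulting $q$ is a condition, and the balls form a locally finite disjoint family. Choose $f\in C_Y\cap V$ equal to 0 on all unprimed balls and to 1 on all primed balls. By hypothesis, there are $r\le q$, $v\in C_X\cap V$ and $j$ such that $r$ forces $|f\circ\psi-v|\le1/3$ off $X_j$. The set of $g\in[r]$ with
$$|f\circ\psi_g-v|\le\tfrac13\quad\text{off }X_j\tag{7}$$
is closed and comeager, so it is all of $[r]$.

Choose $k\ge j$ with $|r_{n_k}|\ge3$, a triple $\Delta\subseteq r_{n_k}$, and $g\in[r]$. Put $s=g\restriction\ell_k$. Changing $g$ at $n_k$ to $e_{s,\Delta}$ and to $e'_{s,\Delta}$ gives two points of $[r]$. The corresponding values of $f\circ\psi$ at $x_{s,\Delta}$ are 0 and 1. This contradicts (7). ∎

**Proof of Theorem A.** By Proposition 3.1, we may take a ground model satisfying (★). Force with $\mathbb P$. Statement (1) is Lemma 2.1.

For (2), suppose $p$ forces that $\Psi:X^*\to Y^*$ is a nontrivial homeomorphism with lifting $\Phi$. Take an $\mathbb S$-generic filter $H$ containing $p$, and let $G$ be the filter it generates. The values of $\Phi$ lie in $V$. So Propositions 6.1 and 7.1 give a map $\psi_0$, coded in $V$, that is a homeomorphism between closed co-bounded sets and satisfies $\Phi f\approx f\circ\psi_0$ for all $f\in C_Y\cap V$. These properties pass down to $V[G]$, where $C_Y\subseteq V$. Thus $\psi_0$ induces $\Psi$ in $V[G]$, a contradiction.

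For (3), suppose some condition forces $X^*\cong Y^*$. By Proposition 6.1, $X$ and $Y$ have homeomorphic closed co-bounded subsets in a forcing extension. By Shoenfield absoluteness, they have such subsets in $V$. The converse is immediate.

The assertion about PFA follows from Proposition 3.1 and the remark after Lemma 2.3. ∎

## 8. Veličković's model

A condition $p\in\mathbb P_2$ gives a partial matching of each block $[2^k,2^{k+1})$, $k\ge1$, and the numbers of unmatched points in the blocks are unbounded. The order is extension modulo finite sets, and it is σ-closed. Let $[p]$ be the set of sequences $g=(g_k)$ of perfect matchings of the blocks that extend $p$.

The Ramsey argument of Section 7 fails for matchings, because one can count cycles.

**Proof of Theorem B.** Fix a perfect matching $\mu_k$ of each block. Let $x_k(g)$ be the number of cycles in the multigraph $\mu_k\cup g_k$.

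Suppose $p$ leaves $2d>0$ points of block $k$ unmatched. Its union with $\mu_k$ then consists of some cycles and $d$ paths, so $x_k$ takes exactly $d$ consecutive values on $[p]$. If $d\ge2$, adding an edge that closes a path removes the least of these values. Adding an edge that joins two paths removes the greatest. Hence every subinterval of $d'\ge1$ values is realized by an extension that leaves $2d'$ points of the block unmatched.

Let $\beta_j(x)=\lfloor x/2^j\rfloor\bmod2$, and put
$$y_j(g)=\tfrac14+\sum_{k\ge1}4^{-k}\beta_j(x_k(g))\in[\tfrac14,\tfrac34].$$
A finite change of $g$ changes only finitely many $y_j(g)$.

**Claim.** *Given numbers $\varepsilon_j>0$, densely many $q$ satisfy $|y_j(g)-y_j(g')|\le\varepsilon_j$ for all $j$ and all $g,g'\in[q]$.*

Choose an increasing sequence $(k_j)$ with $4^{-k_j}\le\varepsilon_j$. Let $j(k)$ be the least $j$ with $k_j\ge k$, so that $j(k)\to\infty$. An interval of $d$ integers has a subinterval of length at least $\min(d/2,2^{j(k)})$ on which $\lfloor x/2^{j(k)}\rfloor$ is constant. Given $p$, realize such a subinterval in every block. The result $q$ is a condition. For $k\le k_j$, the digit $\beta_j(x_k)$ is constant on $[q]$. This proves the claim.

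Let $\varphi_g$ be the homeomorphism of $\mathbb M$ that, on the $j$th interval, fixes 0 and 1, sends $1/2$ to $y_j(g)$, and is linear on both halves. Let $f\in C_b(\mathbb M)$. By the claim and uniform continuity on each interval, for densely many $q$ the classes of $f\circ\varphi_g$ and $f\circ\varphi_g^{-1}$ modulo $C_0(\mathbb M)$ do not depend on $g\in[q]$.

As in Lemma 2.1, the generic filter therefore defines two mutually inverse automorphisms of $C(\mathbb M^*)$. Let $\Psi$ be dual to the first. Functions that are constant on each interval are fixed, so $\Psi$ maps each component to itself.

Finally, fix a condition $p$ and a sequence $(z_j)$, which necessarily lies in $V$. Choose distinct blocks $k(j)$ in which $p$ leaves more than $2^{j+1}$ points unmatched. Choose them so sparsely that the numbers of unmatched points in the other blocks remain unbounded. The compact sets
$$Z_j^i=\Big\{\tfrac14+\sum_{k\ge1}4^{-k}\delta_k:\ \delta_k\in\{0,1\},\ \delta_{k(j)}=i\Big\}\qquad(i=0,1)$$
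are disjoint. Choose $i_j$ with $z_j\notin Z_j^{i_j}$. Complete $p$ on each block $k(j)$ so that $\beta_j(x_{k(j)})=i_j$, obtaining a condition $q$.

Take $f\in C_{\mathbb M}$ equal to 1 on every $\{j\}\times Z_j^{i_j}$ and to 0 at every $(j,z_j)$. Then $q$ forces $f^*=1$ on $\Psi[(\mathbb N\times\{1/2\})^*]$, while $f^*=0$ on $\{(j,z_j):j\in\mathbb N\}^*$. ∎

### Relation to Dow's paper

The set $\Psi[(\mathbb N\times\{1/2\})^*]$ meets each component of $\mathbb M^*$ in a single cut point. In the terminology of [2], it is an $\mathbb N^*$ cut-set that is trivial on no infinite set. So the principles $(\dagger_2^+)$ and $(\dagger_2)$ of [2] both fail in Veličković's model. The final theorem of the arXiv version of [2] asserts $(\dagger_2)$ in that model, and is therefore incorrect as stated.

The main conclusion of [2] nevertheless holds there. Let $\mathbb S$ now be $\mathbb P_2$ ordered by exact extension, and read $|p_n|$ as the number of unmatched points in block $n$. Lemma 2.2 has the same proof. For Lemma 2.3, take a sequence $g$ of perfect matchings extending every $p^\alpha$. Let $w$ range over the $g$-invariant subsets of single blocks that miss $\operatorname{dom}p^\alpha$, and obtain $q$ by removing the sets $w_j$ from the domain of $g$. Sections 3–6 then apply unchanged. In particular, PFA implies (★) and Proposition 6.1 for $\mathbb P_2$.

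Given an autohomeomorphism of $\mathbb M^*$ in $V[G]$, we thus obtain $\psi\in V[H]$. For almost all $n$, it maps the $n$th interval onto some $h(n)$th interval. Following Dow's idea of counting oscillations, let $f(n,t)=\sin^2(n\pi t)$ and $v=\Phi f\in V$. For large $n$ we have $|v-f\circ\psi|<1/6$ on the $n$th interval. Then $h(n)$ is the largest $l$ for which there are $t_0<\dots<t_{2l}$ with $v(n,t_i)<1/3$ for even $i$ and $v(n,t_i)>2/3$ for odd $i$. Hence $h\in V$, and the induced autohomeomorphism of $\mathbb N^*$ is trivial.
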